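\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fix}{\mathrm{fix}}

\begin{document}

\title{Worst-case Wireless Connectivity and Aggregation Capacity with Multi-slope Path Loss Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many time slots are needed to connect $n$ arbitrarily placed wireless nodes, if every link must meet an SINR target and the powers can be chosen freely? This question goes back to Moscibroda and Wattenhofer (2006). For path loss exponents above two, the best upper bound in terms of $n$ has been $O(\log n)$, which was conjectured to be tight, and no growing lower bound was known for an optimally chosen topology. We show that the answer is $\Theta(\log^* n)$, where $\log^*$ is the iterated logarithm. More generally, scheduling $F$ spanning trees takes $\Theta(F+\log^* n)$ slots in the worst case. Hence every network in the plane can aggregate data at a \emph{constant} rate by alternating among $\log^* n$ trees, while the best single tree guarantees only $\Theta(1/\log^* n)$. The results hold for every multi-slope path loss function with near-field exponent $\alpha_0>2$. A \emph{phase transition} occurs at $\alpha_0=2$: the worst-case number of slots per tree is $\Theta(\log n)$ at this value and $\Theta(n^{1-\alpha_0/2})$ below it.
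\end{abstract}

\section{Introduction}

Simultaneous wireless transmissions interfere, so even the basic task of connecting a set of nodes takes time. In the physical model \cite{GK}, a link $e$ from a sender $s_e$ to a receiver $r_e$ succeeds in a slot shared with the other links of a set $L$ if
\begin{equation}
\frac{P_e\, l(\|s_e-r_e\|)}{\sigma^2+\sum_{f\in L\setminus\{e\}}P_f\, l(\|s_f-r_e\|)}\ \ge\ T.
\label{eq:sinr}
\end{equation}
Here $P_e$ is the transmit power, $l$ the path loss function, $\sigma^2$ the noise power and $T$ the SINR target. The \emph{scheduling complexity of connectivity} \cite{MW} is the least number of slots whose successful links form a strongly connected graph, for the worst placement of $n$ nodes in the plane. The \emph{worst-case aggregation capacity} \cite{Mos} is the rate at which a function of the nodes' readings, such as their maximum, can be delivered to a sink under the worst placement.

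\subsection{The Case for Revisiting Worst-case Connectivity}

Both quantities have mostly been studied for $l(r)=r^{-\alpha}$ with $\alpha>2$. Three gaps remain.

\textbf{The complexity of connectivity.} Moscibroda and Wattenhofer \cite{MW} showed that uniform power may need $\Omega(n)$ slots, whereas $O(\log^4 n)$ suffice with power control. The latter bound was reduced to $O(\log^3 n)$ \cite{MWZ}, to $O(\log^2 n)$ \cite{Mos}, and to $O(\log n)$ by Halld\'orsson and Mitra \cite{HM}, who conjectured that a logarithmic number of slots is necessary. Halld\'orsson and Tonoyan \cite{HT18} proved the bound $O(\log^*\Delta)$, where $\Delta$ is the ratio of the largest to the smallest distance between nodes. As they note, this gives no new bound in terms of $n$, since $\Delta$ can be arbitrarily large. They also proved a matching lower bound for the minimum spanning tree (MST). It remained possible that a better topology always needs only $O(1)$ slots.

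\textbf{Aggregation capacity.} Repeating the schedule of one spanning tree gives aggregation rates of $\Omega(1/\log^2 n)$ \cite{Mos}, $\Omega(1/\log n)$ \cite{HM} and $\Omega(1/\log^*\Delta)$ \cite{HT18}. Regular grids achieve a constant rate \cite{ALPP}. Whether an unfavorable placement can cost more than a constant factor has been open.

\textbf{Dense deployments.} Signals typically decay more slowly over short distances than over long ones. Zhang and Andrews \cite{ZA} analyzed this effect in Poisson cellular networks with multi-slope path loss functions. They bounded the SIR between the SIRs of two pure power laws, and showed by rescaling that the near-field exponent $\alpha_0$ alone governs the ultra-dense limit. Values $\alpha_0\le2$ arise naturally in such models, and none of the upper bounds above covers them.

\subsection{Contributions}

We close these gaps up to constant factors. For power-controlled networks with arbitrary node positions, scheduling reduces to a geometric problem involving only $\alpha_0$, which we then solve. The comparison and rescaling idea of \cite{ZA} extends the results from pure power laws to multi-slope path loss functions. The main contributions are as follows.

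\begin{itemize}
\item On a discrete Cantor set, \emph{every} spanning tree needs $\log^* n-O(1)$ slots per use, even when its schedule is optimized over many uses. For exponents above two, this is to our knowledge the first growing lower bound that restricts neither the topology nor the powers.
\item If $\alpha_0>2$, any $n$ nodes admit $F$ spanning trees that together fit into $O(F+\log^* n)$ slots. The main new step is to move the endpoints of long links according to a doubling measure on the node set.
\item Consequently, the scheduling complexity of connectivity is $\Theta(\log^* n)$, which disproves the conjecture of \cite{HM}. The worst-case aggregation capacity is $\Theta(1)$, and it is $\Theta(1/\log^* n)$ if one tree must be used throughout. These statements are new already for $l(r)=r^{-\alpha}$.
\item The worst-case number of slots per tree is $\Theta(\log n)$ if $\alpha_0=2$ and $\Theta(n^{1-\alpha_0/2})$ if $\alpha_0<2$, whether or not the tree may change.
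\end{itemize}

\subsection{Paper Organization}

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:feas} gives geometric conditions for links to share a slot. Section~\ref{sec:fixed} treats a fixed tree, Section~\ref{sec:multi} several trees, and Section~\ref{sec:small} the exponents $\alpha_0\le2$. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{System Model}\label{sec:model}

\subsection{Network and Path Loss Models}

A network is a set $V\subset\R^2$ of $n\ge2$ nodes, one of which is the sink $o$. An \emph{edge} is a pair of distinct nodes, and a \emph{link} is a directed edge. We write $|e|$ for the length of $e$, $d(x,e)$ for the distance from $x$ to the nearer endpoint of $e$, and $B(x,r)$ for a closed disc. Logarithms have base $2$, and $\log^* n$ is the number of applications of $\log$ that bring $n$ down to at most $1$.

\begin{definition}[Multi-slope Path Loss Function \cite{ZA}]
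Let $0=R_0<R_1<\dots<R_N=\infty$ and $0\le\alpha_0\le\dots\le\alpha_{N-1}$. The multi-slope path loss function is $l(r)=K_ir^{-\alpha_i}$ on $[R_i,R_{i+1})$, where $K_0=1$ and the other $K_i$ make $l$ continuous. We write $\bar\alpha=\alpha_{N-1}$.
\end{definition}

The standard power law is the case $N=1$. We do not need to assume $\bar\alpha>2$. Since the slope of $\log l$ against $\log r$ lies in $[-\bar\alpha,-\alpha_0]$, we have the following comparison, which underlies the SIR ordering in \cite[Lemma~2]{ZA}.

\begin{fact}[Slope Comparison]\label{fact:slope}
For $0<a\le b$,
\[
(a/b)^{\bar\alpha}\ \le\ l(b)/l(a)\ \le\ (a/b)^{\alpha_0},
\]
with equality on the right if $b\le R_1$.
\end{fact}

\subsection{SINR-based Scheduling}

Fix $T>0$ and $\sigma^2\ge0$. A set of links is \emph{feasible} if no two of them share a node and some positive powers satisfy \eqref{eq:sinr} for all of them. As in \cite{MW,Mos,HM}, there is no maximum power. A set of edges is feasible if each of its orientations is.

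\begin{definition}[Schedule Length and Aggregation Capacity]
A \emph{schedule for $F$ frames} consists of $F$ spanning trees of $V$ directed toward $o$, together with an assignment of their $F(n-1)$ links to feasible slots. A link that belongs to several trees takes a different slot for each. The least number of slots is $S(V,o,F)$, and we put
\[
S(n,F)=\max_{V,o}S(V,o,F),\qquad
\rho(n)=\inf_{V,o}\ \sup_{F\ge1}\frac{F}{S(V,o,F)},
\]
where $V$ ranges over all sets of $n$ nodes. We call $\rho(n)$ the \emph{worst-case aggregation capacity}. Requiring the $F$ trees to be identical defines $S^{\fix}$ and $\rho^{\fix}$.
\end{definition}

A frame is one reading from every node. If the schedule is repeated periodically, each link forwards one partial aggregate per period, so after a finite delay the sink obtains $F$ aggregated frames per period. The rate studied in \cite{HT18} is $\rho^{\fix}$.

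\begin{remark}[Strong Connectivity]\label{rem:strong}
A strongly connected graph contains a spanning tree directed toward $o$, so it needs at least $S(V,o,1)$ slots. Conversely, the slots we construct are feasible under every orientation, and running a tree in both directions gives strong connectivity. Our bounds on $S(n,1)$ therefore hold, within a factor of two, for the scheduling complexity of connectivity.
\end{remark}

Throughout, $C$ and the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $\alpha_0$, $\bar\alpha$ and $T$. The value of $C$ may change between occurrences.

\section{The General Feasibility Conditions}\label{sec:feas}

Define the \emph{relative distance} of a point $x$ from an edge $f$ by
\[
t_f(x)=\max\{1,\ d(x,f)/|f|\}.
\]
In an ordered list of edges, the \emph{load} of an edge $e=\{u,v\}$ is
\[
\sum_{f\text{ after }e}\big(t_f(u)^{-\alpha_0}+t_f(v)^{-\alpha_0}\big).
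\]
Each later edge $f$ thus acts on $e$ through a bounded dual-slope function with critical distance $|f|$.

\begin{lemma}[Sufficient Condition]\label{lem:suff}
An ordered list of edges in which every load is at most $w$ can be partitioned into at most $C(w+1)$ feasible sets.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:suff}.
\end{IEEEproof}

For the standard power law and the order by length, this is essentially Kesselheim's criterion \cite{Kes}, in the form used in \cite{HM}. We use his power recursion. Fact~\ref{fact:slope} shows that the far-field exponents affect only the constant.

The next lemma is a variant of the necessary condition in \cite{HT15}. It does not require the links $f$ to be shorter than $e$, which matters when the topology is unknown.

\begin{lemma}[Necessary Condition]\label{lem:nec}
Let $L$ be a feasible set of links and $e\in L$. Let $L_e$ consist of the links $f\in L\setminus\{e\}$ with $\|s_f-s_e\|\le|e|$. Then
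\[
\sum_{f\in L_e}\Big(1+\frac{\|s_f-s_e\|}{|f|}\Big)^{-\bar\alpha}\le\frac{2^{\bar\alpha}}{T^2}.
\]
\end{lemma}
\begin{IEEEproof}
The constraint at $r_f$ gives $P_f\,l(|f|)\ge TP_e\,l(|f|+\|s_f-s_e\|)$. By Fact~\ref{fact:slope},
\[
P_f\ge TP_e\big(1+\|s_f-s_e\|/|f|\big)^{-\bar\alpha}.
\]
The senders of $L_e$ are within $2|e|$ of $r_e$, so the constraint at $r_e$ gives $P_e\ge T2^{-\bar\alpha}\sum_{f\in L_e}P_f$. Substituting the first bound into the second proves the claim.
\end{IEEEproof}

Let $M$ be a Euclidean MST of $V$. We order its edges by non-increasing length and write $e\prec f$ if $e$ comes before $f$. We will use the \emph{cut property}: if an edge $e$ is deleted from $M$, any two nodes at distance less than $|e|$ remain in the same component.

\begin{lemma}[MST Packing]\label{lem:pack}
For all $x\in\R^2$ and $R>0$,
\begin{equation}
\sum_{e\in M:\ d(x,e)\le R}\min\{|e|,R\}^2\le300R^2.\label{eq:pack}
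\end{equation}
Consequently, for $0<r\le R$,
\begin{equation}
\#\{e\in M:\ |e|\ge r,\ d(x,e)\le R\}\le300(R/r)^2,\label{eq:count}
\end{equation}
and, if $\alpha_0\ge2$ and $\theta\ge1$,
\begin{equation}
\sum_{f\in M:\ R\le d(x,f)\le2R,\ t_f(x)\ge\theta}t_f(x)^{-\alpha_0}\le1200\,\theta^{2-\alpha_0}.\label{eq:ring}
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:pack}.
\end{IEEEproof}

Packing bounds of this kind go back to Gilbert and Pollak \cite{GP}, and a version of \eqref{eq:count} appears in \cite{HM}.

\section{The Fixed-tree Case}\label{sec:fixed}

Let $h=\lfloor\log n\rfloor$. The collinear network $V_n$ consists of the $2^h$ Cantor points
\[
\sum_{i=1}^h2b_i3^{-i},\qquad b_1,\dots,b_h\in\{0,1\},
\]
and $n-2^h$ further points equally spaced in $[2,3]$.

\begin{theorem}[Converse for Every Tree]\label{thm:lower}
For every multi-slope path loss function, every sink $o\in V_n$ and every $F\ge1$,
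\[
S^{\fix}(V_n,o,F)\ \ge\ F\,(\log^* n-C).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:lower}.
\end{IEEEproof}

Intuitively, every cluster of the Cantor set that does not contain the sink must have an outgoing link. Wherever its sender lies, there is another cluster beside that sender at every smaller scale. By Lemma~\ref{lem:nec}, the link cannot share its slots with the top levels of too many of these clusters. One of them must therefore use mostly other slots, and the argument repeats inside it.

\begin{remark}[Relation to the MST Bounds]
The pattern of this induction comes from \cite{HM,HT18}, where the instances are built around one particular endpoint of a long MST edge. In the Cantor set all choices of endpoint are equally bad, so the argument applies to every tree. Since $V_n$ has $\Delta\le3n^2$, the bound $O(\log^*\Delta)$ of \cite{HT18} cannot be improved by any choice of topology.
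\end{remark}

\section{Multiple Trees and Capacity Scaling}\label{sec:multi}

\subsection{Moving the Endpoints of Long Links}

In Theorem~\ref{thm:lower}, a long link obstructs the same short links in every frame. If its endpoints change from frame to frame, each short link may be obstructed only rarely. Connectivity leaves enough freedom for this.

\begin{definition}[Copy of an Edge]
A \emph{copy} of $e=\{u,v\}\in M$ is an edge with one endpoint in $V\cap B(u,|e|/4)$ and the other in $V\cap B(v,|e|/4)$.
\end{definition}

\begin{lemma}\label{lem:copy}
Choosing one copy of every edge of $M$ yields a spanning tree. Moreover, if $f'$ is a copy of $f$, then $t_{f'}(x)\ge t_f(x)/2$ for all $x$.
\end{lemma}
\begin{IEEEproof}
We show by induction on length that the endpoints of every $e=\{u,v\}\in M$ are connected in the new graph. Let $\{u',v'\}$ be the copy of $e$. By the cut property, the paths in $M$ from $u$ to $u'$ and from $v$ to $v'$ use only edges of length at most $|e|/4$. The induction hypothesis applies to these edges, so $u$ and $v$ are connected. The new graph is thus connected with at most $n-1$ edges, and hence is a tree.

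The second claim is trivial if $d(x,f)\le|f|$. Otherwise it follows from $d(x,f')\ge\frac34d(x,f)$ and $|f'|\le\frac32|f|$.
\end{IEEEproof}

Choosing endpoints uniformly among nearby nodes is not enough, because almost all of those nodes may lie in one tiny cluster. We weight the nodes using a theorem of Vol'berg and Konyagin \cite{VK}, of which \cite{KRS} gives a short proof. It is the only result that we use without proof.

\begin{fact}[Doubling Measure]\label{fact:vk}
There is an absolute constant $\kappa\ge2$ such that every nonempty finite $V\subset\R^2$ carries a probability measure $\mu$ with
\[
0<\mu(B(x,2r))\le\kappa\,\mu(B(x,r))\qquad\text{for all }x\in V,\ r>0.
\]
\end{fact}

Fix such a measure.\footnote{The theorem is often quoted for a compact set, with a constant that may depend on the set. Uniformity follows from that version. If the best constants of finite sets $U_1,U_2,\dots$ were unbounded, place a scaled copy of $U_q$ of diameter at most $2^{-q}/100$ at $(2^{-q},0)$, and add the origin. A doubling measure on this compact set restricts to each copy with no larger constant, a contradiction.} Define the \emph{masses} of a disc and of an edge by
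\[
m(x,r)=\mu(B(x,r)),\qquad m_e=\mu\{z:\ d(z,e)\le|e|\}.
\]
An integer $k$ is an \emph{occupied scale} of $x\in V$ if some node $y$ satisfies $2^k\le\|x-y\|<2^{k+1}$.

\begin{lemma}[Mass Growth]\label{lem:growth}
For all $x\in V$ and $\tau>0$:
\begin{itemize}
\item[(a)] at most $C$ occupied scales $k$ of $x$ have $\tau\le m(x,2^k)\le2\tau$;
\item[(b)] at most $C$ edges $e\in M$ have $d(x,e)\le3|e|$ and $\tau\le m_e\le2\tau$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:growth}.
\end{IEEEproof}

The next lemma spreads the copies of heavy edges so that a light disc receives few of their endpoints. Its additive error is a constant for all these edges together, and not for each edge separately.

\begin{lemma}[Spreading]\label{lem:spread}
There is a constant $C_0$ such that, for every $V$ and $F$, one can choose copies $e^1,\dots,e^F$ of each $e\in M$ with the following property. For all $y\in V$, $R>0$ and $\tau\ge C_0\,m(y,R)$,
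\[
\#\{(e,i):\ m_e\ge\tau,\ e^i\text{ has an endpoint in }B(y,R)\}\le C_0\Big(1+\frac{F\,m(y,R)}{\tau}\Big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:spread}.
\end{IEEEproof}

\subsection{Capacity Scaling}

\begin{theorem}[Achievability]\label{thm:upper}
If $\alpha_0>2$, then for every network of $n$ nodes and every $F\ge1$,
\[
S(V,o,F)\le C\,(F+\log^* n).
\]
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:upper}.
\end{IEEEproof}

The proof colors a conflict graph with logarithmic guard zones, an idea due to \cite{HT15}. There the guard zone grows with the ratio of the lengths of two links. Here it grows with the ratio of their masses and is capped at relative distance $n$. The cap removes the dependence on $\Delta$. The use of masses, together with Lemma~\ref{lem:spread}, turns the product $F\log^* n$ into a sum.

\begin{corollary}[Connectivity and Capacity for $\alpha_0>2$]\label{cor:main}
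If $\alpha_0>2$, then $S(n,F)=\Theta(F+\log^* n)$ and $S^{\fix}(n,F)=\Theta(F\log^* n)$. Moreover,
\begin{enumerate}
\item the scheduling complexity of connectivity is $\Theta(\log^* n)$,
\item $\rho^{\fix}(n)=\Theta(1/\log^* n)$,
\item $\rho(n)=\Theta(1)$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
The sink receives on at most one link per slot, so for every network
\[
\max\{F,S(V,o,1)\}\le S(V,o,F)\le S^{\fix}(V,o,F)\le F\,S(V,o,1).
\]
The claims follow from Theorems~\ref{thm:lower} and~\ref{thm:upper} and Remark~\ref{rem:strong}. For the last one, take $F=\log^* n$.
\end{IEEEproof}

No placement supports a rate above $1$. The worst and the best placements therefore have aggregation capacities within a constant factor of each other.

\section{Small Near-field Exponents}\label{sec:small}

The proof of Theorem~\ref{thm:upper} relies on the decay of \eqref{eq:ring} in $\theta$, which is lost at $\alpha_0=2$. A steeper far field cannot restore it in the worst case. As in the ultra-dense limit of \cite{ZA}, a network can be shrunk until only $\alpha_0$ is relevant.

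\begin{theorem}[Scaling for $\alpha_0\le2$]\label{thm:small}
Let $\Lambda(n)=\log n$ if $\alpha_0=2$, and $\Lambda(n)=n^{1-\alpha_0/2}$ if $0\le\alpha_0<2$. Then $S(n,F)$ and $S^{\fix}(n,F)$ are both $\Theta(F\Lambda(n))$, and $\rho(n)$ and $\rho^{\fix}(n)$ are both $\Theta(1/\Lambda(n))$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:small}.
\end{IEEEproof}

\begin{remark}[Worst-case Geometry]
It was observed in \cite{HM} that a grid forces a logarithmic loss when the exponent is at most $2$, and grids under uniform power are studied in \cite{ALPP}. The proof of Theorem~\ref{thm:small} shows that, up to a constant factor, no placement is worse than a dense grid. The phase transition thus changes the worst-case geometry from a Cantor set to a grid, and it removes the worst-case advantage of using several trees.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have determined, up to constant factors, the worst-case cost of connectivity and aggregation under every multi-slope path loss function. For $\alpha_0>2$, connectivity costs $\Theta(\log^* n)$ slots. A network that may change its tree pays this cost once per period and achieves a constant aggregation rate. For $\alpha_0\le2$, interference within the near field forces a logarithmic or polynomial cost for every frame.

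Three questions are left open: (i) how the bounds change when the range of transmit powers is limited; (ii) how small the delay can be at a constant rate; and (iii) whether the trees and their schedule can be found efficiently by a distributed protocol.

\appendices

\section{Proof of Lemma~\ref{lem:suff}}\label{app:suff}

\begin{IEEEproof}
Put $A=3(1+T)$ and $\varepsilon=1/(4A^23^{\bar\alpha})$. Open $\lfloor w/\varepsilon\rfloor+1$ classes and process the list from last to first. Place each edge in a class whose current members contribute at most $\varepsilon$ to its load. Such a class exists because the total load is at most $w$. It remains to show that a list with all loads at most $\varepsilon$ is feasible.

Orient its edges arbitrarily, number them $1,2,\dots$ in list order, and let $G_{ij}=l(\|s_i-r_j\|)$. Since $\varepsilon<1$, for $i<j$ each endpoint of $i$ is farther than $\|s_j-r_j\|$ from each endpoint of $j$. In particular, no two links share a node. Fact~\ref{fact:slope} gives $G_{ij}/G_{jj}\le t_j(s_i)^{-\alpha_0}$ and $G_{ji}/G_{jj}\le t_j(r_i)^{-\alpha_0}$, so
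\begin{equation}
\sum_{j>i}\frac{G_{ij}}{G_{jj}}\le\varepsilon,\qquad\sum_{j>i}\frac{G_{ji}}{G_{jj}}\le\varepsilon.\label{eq:small}
\end{equation}
For $i,k<j$, with $i=k$ allowed,
\[
\|s_k-r_i\|\le\|s_k-r_j\|+\|r_j-s_j\|+\|s_j-r_i\|\le3\max\{\|s_k-r_j\|,\|s_j-r_i\|\}.
\]
By Fact~\ref{fact:slope}, $\min\{G_{kj},G_{ji}\}\le3^{\bar\alpha}G_{ki}$, and hence
\begin{equation}
G_{kj}G_{ji}\le3^{\bar\alpha}G_{ki}(G_{kj}+G_{ji}).\label{eq:three}
\end{equation}

Set $P_1=1$ and $P_j=A\sum_{k<j}P_kG_{kj}/G_{jj}$ for $j>1$. Fix $i$, and let
\[
Z=P_iG_{ii},\qquad I^+=\sum_{k<i}P_kG_{ki},\qquad I^-=\sum_{j>i}P_jG_{ji}.
\]
By construction, $I^+\le Z/A$. By \eqref{eq:three} and \eqref{eq:small},
\[
I^-=A\sum_kP_k\sum_{j>\max\{i,k\}}\frac{G_{kj}G_{ji}}{G_{jj}}
\le2\varepsilon A3^{\bar\alpha}\sum_kP_kG_{ki}=\frac{I^++Z+I^-}{2A}.
\]
Thus $I^-\le2Z/A$, and $Z/(I^++I^-)\ge A/3>T$. Multiplying all powers by a large common factor now gives \eqref{eq:sinr}.
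\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:pack}}\label{app:pack}

\begin{IEEEproof}
For each edge $e$ in the sum \eqref{eq:pack}, let $u_e$ be an endpoint in $B(x,R)$, let $v_e$ be the other endpoint, and let $a_e$ be the unit vector from $u_e$ to $v_e$. Put $q_e=\min\{|e|,R\}$ and $c_e=u_e+\frac{q_e}2a_e$. Divide these edges into six groups, so that directions within a group differ by at most $60^\circ$.

We claim that the open discs with centers $c_e$ and radii $q_e/4$ are disjoint within a group. Suppose that those of $e\ne f$ meet, where $|e|\ge|f|$. Then $\|c_e-c_f\|<q_e/2$. For $0\le\xi'\le\xi$, the angle condition gives $\|\xi a_e-\xi'a_f\|\le\xi$. Both $q_e/2$ and $|e|-q_e/2$ are non-decreasing functions of $|e|$, so
\[
\|u_e-u_f\|<\frac{q_e}2+\frac{q_e}2\le|e|,\qquad
\|v_e-v_f\|<\frac{q_e}2+\Big(|e|-\frac{q_e}2\Big)=|e|.
\]
By the cut property, $M\setminus\{e\}$ connects $u_e$ to $u_f$ and $v_f$ to $v_e$. It also contains $f$, so it connects $u_e$ to $v_e$, which is impossible in a tree.

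All the discs lie in $B(x,7R/4)$. Comparing areas gives $\sum q_e^2\le49R^2$ in each group, which proves \eqref{eq:pack}. The bound \eqref{eq:count} is immediate. Each term in \eqref{eq:ring} satisfies
\[
t_f(x)^{-\alpha_0}\le\theta^{2-\alpha_0}t_f(x)^{-2}\le\theta^{2-\alpha_0}\min\{|f|,2R\}^2/R^2,
\]
so \eqref{eq:ring} follows from \eqref{eq:pack} with radius $2R$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{IEEEproof}
For $1\le k\le h$, a \emph{cluster of depth $k$} is the set of Cantor points with prescribed digits $b_1,\dots,b_k$. Its diameter is at most $3^{-k}$, and its distance from the rest of $V_n$ is at least $3^{-k}$. Some cluster of depth $1$ does not contain $o$. We consider only this cluster and its subclusters.

Fix a tree directed toward $o$ and a schedule in which each of its links occupies $F$ slots. For each cluster $Q$, choose a tree link $e(Q)$ with its sender in $Q$ and its receiver outside $Q$. If $Q$ has depth $k$, then $|e(Q)|\ge3^{-k}$. For $k+H\le h$, the \emph{block of height $H$ at $Q$} is the set of links $e(Q')$ over all clusters $Q'\subseteq Q$ of depth between $k$ and $k+H$.

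Define $H_1=0$ and
\[
A_K=2^{\bar\alpha}T^{-2}\,3^{(H_K+2)\bar\alpha},\qquad H_{K+1}=H_K+\lceil2^KA_K\rceil.
\]
We claim that the links of any block of height $H_K$ occupy at least $F(K-1+2^{1-K})$ slots. This is clear for $K=1$.

Consider a block of height $H_{K+1}$ at a cluster $Q$ of depth $k$, and let $e=e(Q)$. For $1\le q\le\lceil2^KA_K\rceil$, let $Q_q$ be the cluster of depth $k+q$ that does not contain $s_e$ but whose parent does. These clusters are disjoint. Let $\mathcal B_q$ be the block of height $H_K$ at $Q_q$, which is contained in the given block. The $\mathcal B_q$ are pairwise disjoint and do not contain $e$, because their senders lie in the respective $Q_q$. Every $f\in\mathcal B_q$ satisfies
\[
\|s_f-s_e\|\le3^{-(k+q-1)}\le|e|,\qquad|f|\ge3^{-(k+q+H_K)},
\]
and therefore $1+\|s_f-s_e\|/|f|\le3^{H_K+2}$.

By Lemma~\ref{lem:nec}, a slot containing $e$ contains links from at most $A_K$ of the $\mathcal B_q$. By averaging, some $\mathcal B_q$ is represented in at most $2^{-K}F$ of the $F$ slots of $e$. By the induction hypothesis, $\mathcal B_q$ and $e$ together occupy at least
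\[
F(K-1+2^{1-K})+F(1-2^{-K})=F(K+2^{-K})
\]
slots. This proves the claim.

Since $K\le H_K+1$, there is a constant $c$ with $H_{K+1}+1\le2^{c(H_K+1)}$. Choose a constant $a\ge1$ with $a\le2^{a-c}$. Then $z_K=a(H_K+1)$ satisfies $z_{K+1}\le2^{z_K}$, so $\log^* z_K\le K+C$.

Let $K$ be the largest index with $H_K\le h-1$. A block of height $H_K$ exists, so the schedule has at least $F(K-1)$ slots. On the other hand, $n<2^{h+1}\le2^{z_{K+1}}$, which gives $K\ge\log^* n-C$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:growth}}\label{app:growth}

\begin{IEEEproof}
(a) Let $y\in V$ satisfy $2^k\le\|x-y\|<2^{k+1}$. The discs $B(y,2^{k-2})$ and $B(x,2^{k-1})$ are disjoint and lie in $B(x,2^{k+2})$. Also $B(x,2^{k-1})\subseteq B(y,2^{k+2})$, so $m(y,2^{k-2})\ge\kappa^{-4}m(x,2^{k-1})$. Hence
\[
m(x,2^{k+2})\ge(1+\kappa^{-4})\,m(x,2^{k-1}).
\]
Let $k_1<k_2<\cdots$ be the occupied scales of $x$. Taking $k=k_{i+1}$ gives $m(x,2^{k_{i+3}})\ge(1+\kappa^{-4})\,m(x,2^{k_i})$, which proves (a).

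(b) Let $d(x,e)\le3|e|$, and let $u$ be the endpoint of $e$ nearer to $x$. The other endpoint is at distance between $|e|/2$ and $4|e|$ from $x$. It determines an occupied scale $k$ with $|e|/4<2^k\le4|e|$ and $d(x,e)<2^{k+1}$. We have
\[
B(x,2^k)\subseteq B(u,8|e|),\qquad\{z:d(z,e)\le|e|\}\subseteq B(x,5|e|)\subseteq B(x,2^{k+5}).
\]
Thus $\kappa^{-3}\le m_e/m(x,2^k)\le\kappa^5$. By (a), the edges with $m_e\in[\tau,2\tau]$ give only $O(1)$ values of $k$. By \eqref{eq:count} with $r=2^{k-2}$ and $R=2^{k+1}$, each value comes from $O(1)$ edges.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:spread}}\label{app:spread}

\begin{IEEEproof}
We map the nodes to the unit interval and distribute the endpoints by alternating switches, as in counting networks \cite{AHS} and rotor walks \cite{CS}. All dyadic squares and intervals below are half-open, and $|I|$ denotes the length of an interval $I$.

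\emph{Step 1: A map to the interval.} Any two dyadic squares are nested or disjoint. We can therefore order $V$ so that the nodes in each dyadic square are consecutive. In this order, give each node $x$ a half-open subinterval of $[0,1)$ of length $\mu(\{x\})>0$. This defines a map $\pi:[0,1)\to V$ such that $\pi^{-1}(Q)$ is an interval of length $\mu(Q)$ for every dyadic square $Q$.

Any disc $B(y,r)$ is covered by at most four dyadic squares with side in $(2r,4r]$, all contained in $B(y,8r)$. Apply this to $B(u,|e|/32)$, where $u$ is an endpoint of $e\in M$. One of the squares has measure at least
\[
\tfrac14m(u,|e|/32)\ge\tfrac14\kappa^{-6}m(u,2|e|)\ge\tfrac14\kappa^{-6}m_e.
\]
Its preimage contains a dyadic interval $J(e,u)$ of at least a quarter of that length. With $c=1/(16\kappa^6)$, we thus have
\begin{equation}
|J(e,u)|\ge c\,m_e,\qquad\pi(J(e,u))\subseteq B(u,|e|/4).\label{eq:J}
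\end{equation}

\emph{Step 2: The copies.} Let $\eta$ be a power of two smaller than every $\mu(\{x\})$ and every $|J(e,u)|$. Create $F$ tokens for each pair $(e,u)$, and release all tokens one at a time in order of non-increasing $m_e$. A token of $(e,u)$ starts by visiting $J(e,u)$. Each dyadic interval longer than $\eta$ passes its visitors alternately to its left and right halves. A token that reaches an interval of length $\eta$ \emph{lands} on the node $\pi(\xi)$, where $\xi$ is the left end of that interval.

For $e=\{u,v\}$, let $e^i$ join the landing nodes of the $i$th tokens of $(e,u)$ and $(e,v)$. By \eqref{eq:J}, $e^i$ is a copy of $e$.

Fix $\tau$. From now on we count only the tokens with $m_e\ge\tau$, which are the first to be released. For a dyadic interval $I$ with $|I|\ge\eta$, let $\nu(I)$ be the number of them that visit $I$. Let $E(I)$ be the sum of $|I|/|J|$ over those whose starting interval $J$ contains $I$. If $I'$ is a half of $I$ and $a$ tokens start at $I'$, then
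\[
\nu(I')\le\tfrac12(\nu(I)+1)+a,\qquad E(I')=\tfrac12E(I)+a.
\]
Since $\nu$ and $E$ agree on the whole interval $[0,1)$, induction gives
\begin{equation}
\nu(I)\le E(I)+1.\label{eq:rotor}
\end{equation}

\emph{Step 3: Tokens landing in a disc.} Let $\omega=m(y,8R)$, so that $\eta<\omega\le\kappa^3m(y,R)$. The set $\pi^{-1}(B(y,R))$ lies in four intervals of length at most $\omega$. It is therefore covered by at most eight dyadic intervals $I\subseteq[0,1)$ with $\omega\le|I|<2\omega$.

Take $C_0\ge2\kappa^3/c$ and $\tau\ge C_0m(y,R)$. By \eqref{eq:J}, every starting interval under consideration has length at least $2\omega$. A token landing in $B(y,R)$ must then have visited one of the eight intervals.

Fix one of them, $I$, and a node $z\in\pi(I)$. By \eqref{eq:J}, each token contributing to $E(I)$ belongs to an edge with $d(z,e)\le|e|/4$. By Lemma~\ref{lem:growth}(b), for each $j\ge0$ at most $C$ such edges have $m_e\in[2^j\tau,2^{j+1}\tau]$. Each edge has $2F$ tokens, so
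\[
E(I)\le\sum_{j\ge0}2FC\,\frac{2\omega}{c\,2^j\tau}=O\Big(\frac{F\,m(y,R)}{\tau}\Big),
\]
with an implied constant independent of $C_0$. Summing \eqref{eq:rotor} over the eight intervals proves the lemma for sufficiently large $C_0$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\begin{IEEEproof}
Take the copies from Lemma~\ref{lem:spread}, treating copies with different indices $(e,i)$ as distinct. By Lemma~\ref{lem:copy}, $\{e^i:e\in M\}$ is a spanning tree for each $i$, and we direct it toward $o$. It suffices to partition the copies into $O(F+\log^* n)$ feasible sets.

Let $p=\max\{1,2/(\alpha_0-2)\}$. For $e\prec f$ in $M$, define
\[
g(e,f)=\min\Big\{n,\ \big(\max\{1,\log(m_e/m_f)\}\big)^p\Big\}.
\]
A copy of $e$ \emph{blocks} $f$ if one of its endpoints $x$ satisfies
\begin{equation}
d(x,f)\le|e|\quad\text{and}\quad t_f(x)\le g(e,f).\label{eq:block}
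\end{equation}

\emph{Step 1: Each $f\in M$ is blocked by $O(F+\log^* n)$ copies.} Fix an endpoint $y$ of $f$, and put $D=\log\kappa$. If $t_f(x)\le a$, where $a\ge1$, then $x\in B(y,2a|f|)$. By Fact~\ref{fact:vk},
\begin{equation}
m(y,2a|f|)\le\kappa^2a^Dm(y,|f|)\le\kappa^2a^Dm_f.\label{eq:ball}
\end{equation}
Let $b=2pD$. Choose a constant $v_0\ge4b^2$ with $C_0\kappa^22^{-v_0/2}\le1$, and define $v_{j+1}=2^{v_j/b}$. The numbers $z_j=v_j/(2b)$ satisfy $z_0\ge2b$ and, by induction, $z_{j+1}=4^{z_j}/(2b)\ge2^{z_j}$. Hence the $v_j$ increase, $\sum_j2^{-v_j/2}\le1$, and $v_{j^*}\ge n$ for $j^*=\log^* n$.

First consider an edge $e\prec f$ with $m_e<2^{v_0}m_f$ that has a blocking copy. By \eqref{eq:block},
\[
d(y,e)\le|f|+|e|+|e|/4\le3|e|.
\]
If $u$ is the endpoint of $e$ nearer to $y$, then $m_f\le m(y,2|f|)\le m(u,5|e|)\le\kappa^3m_e$. So $m_e/m_f$ lies between two positive constants. By Lemma~\ref{lem:growth}(b), there are $O(1)$ such edges, and they have $O(F)$ copies in total.

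Divide the remaining edges $e\prec f$ into groups $0,\dots,j^*$. Group $j<j^*$ contains those with $v_j\le\log(m_e/m_f)<v_{j+1}$, and group $j^*$ those with $\log(m_e/m_f)\ge v_{j^*}$. In group $j$ we have $g(e,f)\le a_j$, where $a_j=v_{j+1}^p$. For the last group this holds because $g(e,f)\le n$.

A blocking copy from group $j$ thus has an endpoint in $B(y,2a_j|f|)$. Put $\tau_j=2^{v_j}m_f$. Since $a_j^D=2^{v_j/2}$, \eqref{eq:ball} gives
\[
m(y,2a_j|f|)/\tau_j\le\kappa^22^{-v_j/2}\le1/C_0.
\]
By Lemma~\ref{lem:spread}, group $j$ has at most $C_0(1+\kappa^2F2^{-v_j/2})$ blocking copies. The sum over $j\le j^*$ is $O(F+\log^* n)$.

\emph{Step 2: Coloring.} Process the edges of $M$ in the order $\prec$. Give the $F$ copies of $f$ distinct colors that are not used by any copy blocking $f$. By Step~1, $O(F+\log^* n)$ colors suffice. Each color class contains at most one copy of each edge and inherits the order $\prec$.

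\emph{Step 3: All loads within a color class are $O(1)$.} Let $x$ be an endpoint of a copy of $e$. If a copy of a later edge $f$ has the same color, then \eqref{eq:block} fails. By Lemma~\ref{lem:copy}, that copy contributes at most $2^{\alpha_0}t_f(x)^{-\alpha_0}$ to the load at $x$. It therefore suffices to bound the sum of $t_f(x)^{-\alpha_0}$ over all $f\succ e$ for which \eqref{eq:block} fails. Each such $f$ falls under at least one of three cases.

(i) $t_f(x)>n$. These edges contribute at most $n\cdot n^{-\alpha_0}\le1$.

(ii) $d(x,f)>|e|$. If $2^j|e|\le d(x,f)\le2^{j+1}|e|$ with $j\ge0$, then $t_f(x)\ge2^j$, because $|f|\le|e|$. By \eqref{eq:ring}, these edges contribute at most $1200\sum_{j\ge0}2^{j(2-\alpha_0)}=O(1)$.

(iii) $d(x,f)\le|e|$ and $t_f(x)>(\max\{1,\log(m_e/m_f)\})^p$. In this case $|f|<d(x,f)$. Define $k$ by $2^k\le d(x,f)<2^{k+1}$. Then $k$ is an occupied scale of $x$, and $2^k\le|e|$. Since $\{z:d(z,f)\le|f|\}\subseteq B(x,2^{k+3})$ and $d(x,e)\le|e|/4$,
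\[
m_f\le\kappa^3m(x,2^k),\qquad m(x,2^k)\le\kappa\,m(x,|e|/2)\le\kappa\,m_e.
\]
Let $j\ge0$ be the integer with $2^{-j-1}<m(x,2^k)/(\kappa m_e)\le2^{-j}$. Then $m_e/m_f\ge2^j\kappa^{-4}$, so
\[
t_f(x)\ge(\max\{1,j-4D\})^p.
\]
By Lemma~\ref{lem:growth}(a), each $j$ arises from at most $C$ scales $k$. Applying \eqref{eq:ring} with $R=2^k$ at each of these scales bounds the contribution by
\[
C\sum_{j\ge0}(\max\{1,j-4D\})^{-p(\alpha_0-2)}.
\]
This is $O(1)$ because $p(\alpha_0-2)\ge2$.

By Lemma~\ref{lem:suff}, each color class splits into $O(1)$ feasible sets, which completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:small}}\label{app:small}

\begin{IEEEproof}
We show that $M$ can always be partitioned into $O(\Lambda(n))$ feasible sets, so that $S^{\fix}(V,o,F)=O(F\Lambda(n))$. We then give a network in which every feasible set has $O(n/\Lambda(n))$ links. As $F$ frames need $F(n-1)$ links, this network has $S(V,o,F)=\Omega(F\Lambda(n))$ for every $F$. These two statements imply the theorem. Below, $d(e,f)$ is the least distance between an endpoint of $e$ and an endpoint of $f$.

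\emph{Achievability for $\alpha_0=2$.} Say that $e\prec f$ conflict if $|e|\ge n|f|$ and $d(e,f)\le n|f|$. By \eqref{eq:count}, applied at both endpoints of $f$, each $f$ conflicts with at most $600$ earlier edges. Greedy coloring gives $601$ classes without conflicts.

Fix an endpoint $x$ of an edge $e$, and consider the later edges $f$ in its class. Those with $t_f(x)>n$ contribute at most $1$ to the load at $x$. The others have $d(x,f)\le n|f|\le n|e|$. Since they do not conflict with $e$, they also have $|f|>|e|/n$. By \eqref{eq:count}, at most $300$ of them have $d(x,f)\le|e|/n$, and each contributes at most $1$. The rest fall into $\lceil2\log n\rceil$ ranges of the form $R\le d(x,f)\le2R$, and each range contributes at most $1200$ by \eqref{eq:ring}. All loads are thus $O(\log n)$, and Lemma~\ref{lem:suff} applies.

\emph{Achievability for $\alpha_0<2$.} We use the halving argument of \cite{HM}. Let $L\subseteq M$ have $q$ edges, and fix $f\in L$. By \eqref{eq:count}, for $a\ge1$ at most $600a^2$ edges $e\prec f$ have $d(e,f)\le a|f|$. The $j$th smallest value of $\max\{1,d(e,f)/|f|\}$ over the earlier edges $e\in L$ is therefore at least $\sqrt{j/600}$. The total contribution of $f$ to the loads in $L$ is at most
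\[
2\sum_{j=1}^q(600/j)^{\alpha_0/2}=O(q^{1-\alpha_0/2}).
\]
Hence the average load is $O(q^{1-\alpha_0/2})$. At least half of the edges have at most twice the average load, and by Lemma~\ref{lem:suff} they fit into $O(q^{1-\alpha_0/2})$ slots. Remove them and repeat. Since $q$ at least halves each time, the total number of slots is $O(n^{1-\alpha_0/2})$.

\emph{Converse.} Let $h=\lceil\frac12\log n\rceil$, and take any $n$ sites of a $2^h\times2^h$ square grid of diameter less than $R_1$. On this network $l$ is a pure power law with exponent $\alpha_0$. Measure distances in units of the grid spacing, so that every link has length at least $1$. For distinct links $e,f$ of a feasible set $L$,
\[
\frac{l(\|s_f-r_e\|)}{l(|e|)}\ge\Big(\frac{|e|}{|e|+\|s_e-s_f\|}\Big)^{\alpha_0}\ge(1+\|s_e-s_f\|)^{-\alpha_0}.
\]
Thus \eqref{eq:sinr} implies $\sum_{f\ne e}(P_f/P_e)(1+\|s_e-s_f\|)^{-\alpha_0}\le1/T$ for each $e\in L$. Let $q=\#L$. Summing over $e$, using $P_f/P_e+P_e/P_f\ge2$ and adding the diagonal terms, we obtain
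\begin{equation}
\sum_{e,f\in L}(1+\|s_e-s_f\|)^{-\alpha_0}\le(1+1/T)\,q.\label{eq:energy}
\end{equation}
Each of the $q^2$ terms is at least $2^{-(h+1)\alpha_0}$. Hence $q=O(n^{\alpha_0/2})$, as required for $\alpha_0<2$.

For $\alpha_0=2$ and each level $k=0,\dots,h$, divide the grid into $4^{h-k}$ cells of $2^k\times2^k$ sites. By the Cauchy--Schwarz inequality, at least $q^24^{k-h}$ ordered pairs $(e,f)$ have their senders in a common cell. Give each such pair weight $4^{-k}$. The total weight over all levels is at least $(h+1)q^24^{-h}$.

If a pair first shares a cell at level $k$, then $1+\|s_e-s_f\|\le\sqrt2\cdot2^k$. Its total weight is therefore at most
\[
\tfrac43\,4^{-k}\le\tfrac83(1+\|s_e-s_f\|)^{-2}.
\]
By \eqref{eq:energy}, $(h+1)q^24^{-h}=O(q)$, so $q=O(n/\log n)$.
\end{IEEEproof}

\end{document}
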